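# A shortening proof of the finiteness of tight contact structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Colin–Giroux–Honda theorem that a closed atoroidal 3-manifold carries finitely many tight contact structures up to isotopy. If the least twisting of a Legendrian 1-skeleton were unbounded, the dividing curves would converge to a measured lamination of Euler characteristic zero. The 1-skeleton can always be isotoped to cross such a lamination less, and this lowers its twisting.

## 1. Introduction

Contact structures are positive and cooriented. *Atoroidal* means that there is no embedded incompressible torus, so connected sums and small Seifert spaces are allowed.

**Theorem.** *A closed, oriented, atoroidal 3-manifold $V$ carries only finitely many isotopy classes of tight contact structures.*

**Previous work.** The theorem is due to Colin, Giroux and Honda. Their proof appeared in [CGH1, CGH2] and was published in full in [CGH3]. I know of no other proof. It has two stages.

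1. Every tight structure is put into one of finitely many normal forms: tangent to the fibres of a branched surface neighbourhood, and fixed outside it.
2. These neighbourhoods are simplified by amputation, a degree lemma and the removal of discs of contact. The classification of tight structures on circle bundles is then applied. In [CGH2] there is also a reduction to small Seifert spaces, which need their own analysis of slopes.

**What is new.** We prove the same theorem without using the result of either stage. We need no normal form for contact structures, no Lutz modifications and no separate treatment of Seifert spaces. For irreducible $V$, the only classification theorem for contact structures that we use is Eliashberg's, on the ball. The proof has three parts:

- a linear estimate for the twisting of a rerouted 1-skeleton (Lemma 2);
- a Gauss–Bonnet count for the limit of the dividing sets (Lemma 4);
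- a purely topological shortening statement (Proposition 5).

We do not reprove the results of [CGH3] on toroidal manifolds.

**Borrowed ideas.** Minimizing the twisting of a triangulation comes from [CGH1], and Lemma 3 is a version of their holonomy lemma, proved here. Laminations of Euler characteristic zero were studied by Morgan and Shalen [MS] and used for Heegaard splittings by Li [Li]. Step 3 of Section 6 is related to Li's treatment of vanishing cycles. Step 4 combines polynomial growth of leaves [Pl] with a branching count like that of [BK]. Shortening by Dehn twists in a limit is the method of Rips and Sela [RS].

## 2. Standard tools

Every tight structure on a connected sum is a connected sum of tight structures, and its isotopy class is determined by theirs [Co]. There is one tight structure on $S^1\times S^2$ [El]. Summands of an atoroidal manifold are atoroidal. **We therefore assume that $V$ is connected and irreducible.**

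We use the following basic facts about convex surfaces [Gi1, Gi2, Ho1, Ho2, Et]. Dividing sets come with the signs of their complementary regions.

**(C1) Flexibility.** Let $S$ be closed and convex for $\xi$. Let $\eta$ be an $\mathbb R$-invariant contact structure on $S\times\mathbb R$ with the same dividing set. Then $\xi$ is isotopic to a structure equal to $\eta$ on a collar $S\times[-1,1]$.

**(C2) Legendrian realization.** On a convex surface, take disjoint curves and arcs transverse to the dividing set, with the arcs ending on that set or at singular points of the Legendrian boundary. They can be made Legendrian if every complementary region meets the dividing set. Each crossing with the dividing set accounts for a left-handed half-turn of the contact planes.

**(C3) Tightness.** In a tight manifold, a convex sphere has one dividing curve, and a convex disc has no closed dividing curve. A tight structure on a ball is determined, up to isotopy rel boundary, by its boundary foliation [El].

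**(C4) Edge rounding.** Where two convex faces of a region meet along a Legendrian edge, the endpoints of their dividing sets alternate. Seen from inside the region, with the edge vertical, rounding joins each endpoint on the left face to the next higher one on the right face.

**(C5) Bypasses.** Let a vertical Legendrian arc meet three horizontal dividing strands $L_1R_1$, $L_2R_2$, $L_3R_3$, numbered upwards, where $L$ and $R$ mean left and right. Attaching a bypass along it from the viewer's side replaces the strands by
$$L_1L_2,\qquad L_3R_1,\qquad R_2R_3. \tag{1}$$
On a convex sphere in a tight manifold, if this move leaves the dividing set connected, then the bypass exists in an invariant neighbourhood of the sphere. This is the existence of trivial bypasses [Ho2].

**(C6) Neighbourhoods.** A Legendrian graph has a regular neighbourhood with convex boundary, divided by the boundary of its contact ribbon. Likewise, a convex surface can be tubed along a Legendrian arc that ends on its dividing set. The result is convex, and its dividing set is the band sum along the contact framing of the arc.

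## 3. The twisting of a contact structure

Say that $\xi$ *realizes* a multicurve on a surface in $V$ if, after an isotopy of $\xi$, the surface is convex with that dividing set.

Let $U$ be a regular neighbourhood of a connected graph $Y\subset V$. Each edge $a$ gives a *tube* $S^1\times I\subset\partial U$. Choose coordinates $(\phi,\theta)$ on it so that, seen from outside $U$ with the height $\theta$ pointing up, the angle $\phi$ increases to the right.

A *pattern* is a multicurve $\Gamma$ that splits $\partial U$ into positive and negative parts and crosses each tube in the two lines $\phi=0,\pi$. Given positive integers $t=(t_a)$, let $\theta$ run over $[0,2\pi t_a]$ on the tube of $a$, and replace the two lines by the left-handed double helix
$$\theta+\phi\in\pi\mathbb Z .$$
Call the result $\Gamma^t$, and put $|t|=\sum t_a$. Reversing an edge replaces $(\phi,\theta)$ by $(-\phi,2\pi t_a-\theta)$ and preserves this description.

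Fix a triangulation of $V$ with 1-skeleton $G$. Let $H$ be a regular neighbourhood of $G$, and let $\Sigma=\partial H$. Each face $f$ meets the complementary handlebody in a disc $D_f$. We arrange that $\partial D_f$ runs along the tubes at constant angles $\phi\notin\pi\mathbb Z$. Thicken $G$ to an oriented ribbon surface in $H$ whose boundary is a pattern $\Gamma\subset\Sigma$ transverse to all $\partial D_f$.

Every $\xi$ realizes some $\Gamma^t$. Indeed, make the ribbon positively tangent to $\xi$ at the vertices, and make the edges Legendrian. Stabilize each edge $e$ until the contact planes make $t_e\ge1$ left-handed turns relative to the ribbon, and apply (C6). Define
$$\|\xi\|=\min\{\,|t| : \xi\text{ realizes }\Gamma^t\,\}.$$

**Lemma 1.** *Only finitely many isotopy classes of tight structures have $\|\xi\|$ below a given bound.*

*Proof.* There are finitely many possible $t$. For each, fix a foliation on $\Sigma$ divided by $\Gamma^t$. Cut the two handlebodies into balls along convex meridian discs. By (C3), each disc has finitely many possible dividing sets. By flexibility and (C3), these determine the structure. ∎

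**Lemma 2.** *Let $\Gamma_*$ be a pattern on $\partial U$, with $U$ and $Y$ as above. Let $G'\subset U$ be isotopic in $V$ to $G$, and let it cross the meridian disc of each edge $a$ of $Y$ in $k_a$ points. There is a constant $C$ such that, for all $s$, every $\xi$ realizing $\Gamma_*^s$ satisfies*
$$\|\xi\|\le\sum_a k_as_a+C.$$

*Proof.* Choose an $\mathbb R$-invariant contact structure $\eta=\ker(u\,dz+\nu)$ on $\partial U\times\mathbb R$ with dividing set $\Gamma_*^{(1,\dots,1)}$, given over the tubes by
$$\pm\big(\sin(\theta+\phi)\,dz+\cos(\theta+\phi)\,d\phi\big). \tag{2}$$
This is Giroux's construction relative to the tubes. First extend the form near the dividing set. On each remaining region one needs $d(\nu/u)>0$, and Stokes' theorem is the only obstruction. It vanishes because each region abuts the dividing set, near which the boundary integral of $\nu/u$ tends to $+\infty$.

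By general position, push $G'$ into the collar $\partial U\times(-1,1)$, so that over the tube of $a$ it consists of $k_a$ segments with $\phi$ and $z$ constant. These segments are Legendrian. Keeping them fixed, make the rest of $G'$ Legendrian and stabilize it, as in the definition of $\|\xi\|$. Let $C$ be its total number of left-handed turns.

Now let $\theta$ run over $[0,2\pi s_a]$ in (2). This gives an invariant structure $\eta^s$ with dividing set $\Gamma_*^s$. The same graph $G'$ is Legendrian for $\eta^s$, with $C+\sum k_a(s_a-1)$ turns in total. Apply (C1) and (C6). ∎

## 4. The limit of the dividing sets

Suppose the theorem fails. By Lemma 1 there are tight structures $\xi_n$ with $\|\xi_n\|\to\infty$. Isotope $\xi_n$ so that $\Sigma$ has dividing set $\Gamma^t$, where $t=t(n)$ and $|t|=\|\xi_n\|$. We suppress $n$ and pass to subsequences freely.

The discs $D_f$ cut the complement of $H$ into balls $B_\sigma$, one for each tetrahedron $\sigma$. For each edge $e$ of $\sigma$, the sphere $\partial B_\sigma$ contains a vertical *strip* of the tube of $e$. Let $\beta_{e,\sigma}$ be its angular width, so that $\sum_{\sigma\supset e}\beta_{e,\sigma}=2\pi$.

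By (C2), make each $D_f$ convex with Legendrian boundary. Its dividing set $\Gamma_f$ consists of arcs. On a tube we regard their endpoints as lying halfway between consecutive points of $\Gamma^t\cap\partial D_f$. After rounding, $\partial B_\sigma$ has a single dividing curve $\gamma_\sigma$, by (C3). We always view it from inside $B_\sigma$.

**Lemma 3.** *Let $\ell$ be a vertical line in a strip, meeting $\gamma_\sigma$ at $p_1,\dots,p_m$, numbered upwards. For $i\le m-2$, on leaving $p_i$ to the right, $\gamma_\sigma$ next meets $\ell$ at $p_{i+2}$, arriving from the left.*

*Proof.* Make the segment $p_ip_{i+1}p_{i+2}$ Legendrian, and label its three strands as in (C5). As $\gamma_\sigma$ is connected, the rest of $\gamma_\sigma$ joins their six ends either as in (1) or as in the mirror image of (1).

In the mirror case the bypass move leaves $\gamma_\sigma$ connected, so the bypass exists in $B_\sigma$. Attach it to $\Sigma$. On the tube, $R_3$ is joined to $L_1$ round the back, so the move (1) removes one full turn from the double helix. The tube had at least two turns, since $m\ge3$. This contradicts the minimality of $|t|$.

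So the ends are joined as in (1), for every $i$. Orient $\gamma_\sigma$ so that it crosses $\ell$ rightwards at the odd-numbered points. Then $p_{i+2}$ lies on the arc of $\gamma_\sigma$ running from the odd-numbered to the even-numbered point of $\{p_i,p_{i+1}\}$. By induction, the cyclic order on $\gamma_\sigma$ is
$$p_1,p_3,p_5,\dots,p_6,p_4,p_2,$$
which is the assertion. ∎

**The faces.** Call an endpoint of $\Gamma_f$ *deep* if it lies on a tube, more than three turns from both ends. All but $O(1)$ endpoints are deep. No arc of $\Gamma_f$ joins two deep points of the same tube, since $\gamma_\sigma$ would then return to $\ell$ from the side on which it left.

At the corner of $f$ at a vertex $v$, let $2w_{f,v}$ be the number of arcs joining deep points of the two adjacent tubes. These arcs are consecutive, since any arc between two of them is of the same kind. Hence *the heights of their two ends, measured from $v$, differ by the same amount for all of them*. This amount is $O(1)$. For an edge $e=vv'$ of $f$ we also have $w_{f,v}+w_{f,v'}=t_e+O(1)$.

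Pass to the limits
$$\lambda_e=\lim t_e/|t|,\qquad \lambda_{f,v}=\lim w_{f,v}/|t|.$$
Then $\sum\lambda_e=1$ and $\lambda_{f,v}+\lambda_{f,v'}=\lambda_e$. Give $e$ length $\lambda_e$. At each corner $(f,v)$, and for each $0<x<\lambda_{f,v}$, join the two points at distance $x$ from $v$ by an arc in $f$.

**The tetrahedra.** Follow these arcs on $\partial\sigma$, starting from a position outside the $\mathbb Q$-span of the $\lambda_{f,v}$. For large $n$, any finite part of this path is shadowed by a segment of $\gamma_\sigma$, with position $x$ corresponding to $x|t|+o(|t|)$ turns. By Lemma 3, the first return of the path to any edge is at the same point and in the same direction.

The path is therefore closed and meets each edge at most once, so it bounds a normal triangle or quadrilateral. Let $\lambda_P$ be the measure of the family of such curves of normal disc type $P$. Then $\lambda=(\lambda_P)$ is a *weight system*: a nonnegative solution of the normal surface matching equations, with at most one quadrilateral type in each tetrahedron.

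**Lemma 4.** *Every closed normal surface $F$ made of disc types with $\lambda_P>0$ has $\chi(F)=0$.*

*Proof.* After doubling, $F$ is two-sided. Coorient it, and fix a large $n$. At each corner of a disc of $F$, use the coorientation as the upward direction on the corresponding tube.

Some segment of $\gamma_\sigma$ runs once around the boundary of this disc type, moving to the right. By Lemma 3 it gains height $2\pi$. At each corner it loses $\beta_{e,\sigma}$ on the strip, and by (C4) it gains $\pi/2$ at each side of the strip. Thus
$$2\pi=\sum_{\text{corners}}(\pi-\beta_{e,\sigma})+\sum_{\text{sides}}h,$$
where $h$ is the change of height along an arc of $\Gamma_f$.

As noted above, $h$ depends only on the cooriented arc type and the direction of travel. Two adjacent discs of $F$ traverse their common side in opposite directions. So the terms $h$ cancel when we sum over all discs. If $F$ has $n_0$ vertices, $n_1$ edges and $n_2$ discs, the sum reads $2\pi n_2=2\pi n_1-2\pi n_0$. ∎

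## 5. Proof of the theorem

A nonzero weight system defines a measured lamination $\Lambda$, for which we use the following model. Stack the discs of type $P$ in a family indexed by $[0,\lambda_P]$. Their vertices then have positions in the intervals $[0,\lambda_e]$. Let $\Omega\subset\mathbb R$ be a finite-dimensional $\mathbb Q$-subspace containing the weights. Positions of adjacent vertices are related by maps $x\mapsto\pm x+\omega$ with $\omega\in\Omega$.

Replace each $x\in\Omega$ by two *doubled points* $x^-<x^+$. Each nondegenerate interval becomes a Cantor set $[0^+,\lambda_e^-]$. Embed it in order in the interior of $e$, and span the normal discs. Their union is $\Lambda$, with Lebesgue measure as transverse measure.

No map $x\mapsto\omega-x$ fixes a point of these Cantor sets. So the leaves are two-sided and have *no holonomy*: a compact part of a leaf has parallel copies in all nearby leaves.

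For a graph $G'$ transverse to $\Lambda$, with vertices off $\Lambda$, write $\lambda(G')$ for its transverse measure. Graphs and isotopies are tame, and we smooth them when needed.

**Proposition 5.** *Let $V$ be irreducible and atoroidal, and let $\lambda\ne0$ be a weight system satisfying the conclusion of Lemma 4. Then $G$ is isotopic to a graph $G'$ transverse to $\Lambda$ with $\lambda(G')<\lambda(G)$.*

This is proved in Section 6. Applied to our limit, it gives $\lambda(G')<\lambda(G)=1$. We now use Lemma 2 to reach a contradiction.

**The graph $Y$.** Slide $G'$ along the leaves so that $G'\cap\Lambda$ misses the 2-skeleton. Enclose the discs of $\Lambda$ in finitely many disjoint blocks in each tetrahedron, each block lying between two parallel discs of $\Lambda$. Take the blocks so thin that $G'$ crosses them in monotone arcs. Slide these arcs along the levels until each runs next to a vertical edge of its block. None of this changes $\lambda(G')$.

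The tops and bottoms of the blocks subdivide the triangulation into a cell decomposition. Its 1-skeleton $Y$ consists of $G$, subdivided, and finitely many arcs of $\Lambda$ in the faces. For an edge $a$ of $Y$, let $\lambda(a)$ be its transverse measure, which is zero for the arcs in the faces.

Make $G'$ miss the dual 1-skeleton. It then lies in a regular neighbourhood $U$ of $Y$ whose meridian discs are the dual 2-cells. If $\lambda(a)>0$, all 3-cells around $a$ are blocks. So $G'$ crosses the meridian disc of $a$ exactly once for each of its arcs running next to $a$. Therefore
$$\sum_a k_a\lambda(a)=\lambda(G')<1. \tag{3}$$

**The dividing set on $\partial U$.** Take $n$ large. For each new vertex of $Y$, at position $x$ on an edge $e$, reserve one full turn of the tube of $e$, at $x|t|+o(|t|)$ turns from its start. Keep the reserved turns in the correct order, at least one turn away from each other and from the ends.

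Draw the edges of $Y$ lying in the interior of $f$ as disjoint arcs in $D_f$, ending on $\Gamma^t$ in the reserved turns. Each such edge joins two points at the same distance $x\le\lambda_{f,v}$ from a vertex $v$. By the description of $\Gamma_f$ in Section 4, we can draw it to cross $\Gamma_f$ only $o(|t|)$ times. Add a finger so that it crosses at least twice.

Make these arcs Legendrian by (C2), and tube $\Sigma$ along them by (C6). We get a convex copy of $\partial U$. Near the vertices of $Y$, its dividing set has one of finitely many forms. Along each edge it is a left-handed double helix with at least one turn. So, for a subsequence, $\xi_n$ realizes $\Gamma_*^s$ for a fixed pattern $\Gamma_*$, with
$$s_a=\lambda(a)|t|+o(|t|).$$
Lemma 2 and (3) give
$$|t|=\|\xi_n\|\le\lambda(G')\,|t|+o(|t|),$$
which is false for large $n$. This proves the theorem, given Proposition 5. ∎

## 6. Proof of Proposition 5

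This section uses no contact geometry. We need $\pi_2(V)=0$, which follows from the sphere theorem, and three classical facts.

**(T1)** [MS, Theorem I.3.2] A measured lamination $\Lambda\ne V$ is a finite disjoint union of families of compact leaves and of exceptional minimal laminations. In an exceptional minimal lamination, every leaf is noncompact and dense.

**(T2)** [FO] The disc types of positive weight glue up to a branched surface. It has a neighbourhood $N$ fibred by intervals, whose boundary consists of a horizontal part $\partial_hN$ and vertical annuli $\partial_vN$. We may place the lamination in $N$, transverse to the fibres, with $\partial_hN$ lying in the first and last discs of each type. The same holds for a normal surface with the same disc types, each used at least twice. Cutting $N$ along that surface gives an $I$-bundle with vertical boundary $\partial_vN$.

**(T3)** Dehn twists generate a finite-index subgroup of the mapping class group, rel boundary, of any compact connected surface [Lic, St]. The case with boundary follows from the closed case by Birman's exact sequence: pushing a hole along a two-sided simple loop is a product of twists, and such loops generate the orientation-preserving subgroup of $\pi_1$.

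**Lemma 6.** *Any graph in $V$ can be isotoped off any finite union $T$ of disjoint tori.*

*Proof.* Induct on the number of tori. They are compressible, so an innermost disc argument gives a compressing disc $D$ for some component $T_1$ with interior disjoint from $T$. A regular neighbourhood of $T_1\cup D$ has a boundary sphere, which bounds a ball. The union $Z$ of the neighbourhood and this ball is a solid torus or a ball. It contains $T_1$, and $\partial Z\cap T=\emptyset$.

By induction, isotope the graph off the tori outside $Z$. Then make it miss a spine of $Z$ and push it just outside $Z$. ∎

If all leaves of $\Lambda$ are compact, they are tori, and $\Lambda$ lies in finitely many disjoint thickened tori. Lemma 6 then gives $\lambda(G')=0$.

Otherwise, by (T1), $\Lambda$ has an exceptional minimal component $\Lambda_0$. It is open and closed in $\Lambda$, so it is itself a lamination of the form described in Section 5, with smaller weights in $\Omega$. Minimality and compactness give the following recurrence property.

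**(R)** For each nonempty open subset of $\Lambda_0$, all points of $\Lambda_0$ lie within a bounded leafwise distance of it.

Let $N$ be the neighbourhood of $\Lambda_0$ given by (T2). No sphere is immersed in $N$ transversely to the fibres. Indeed, $\chi$ is linear in normal coordinates, so such a sphere would give a normal surface with $\chi=2$.

We show that $\Lambda_0$ is a circle bundle over a lamination in a surface, and then shorten $G$ by Dehn twists.

### Step 1. Compact parts of leaves embed in tori

Let $K$ be a finite set of discs of $\Lambda_0$ whose vertices are doubled points. Include the first and last disc of each type. Choose a $\mathbb Q$-linear map $\rho:\Omega\to\mathbb Q$ so close to the inclusion that it preserves the order among $0$, the weights, and the positions of the vertices of $K$. Scale $\rho$ so that its values on these numbers are even integers.

Applying $\rho$ to the weights gives a normal surface $F$ with the same disc types. Its coordinates are even, so it is two-sided, and hence a union of tori. Label its vertices along each edge $\frac12,\frac32,\dots$. Then $x^\pm\mapsto\rho(x)\pm\frac12$ copies $K$ into $F$. The copy preserves incidences and the first and last discs of each type.

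It follows that *all leaves of $\Lambda_0$ are planar*. Otherwise a punctured torus in one leaf would have two disjoint parallel copies in a leaf through a doubled point, since that leaf is dense. Then $F$ would contain a connected subsurface of genus two.

### Step 2. Some boundary circle of $\partial_vN$ bounds no disc in its leaf

Suppose they all bound discs. The leaves are noncompact, so each component of $\partial_hN$ lies in one of these discs. The discs are nested or disjoint. Step 1 therefore gives a union of tori $F\subset N$ in which $\partial_hN$ lies in a disjoint union of discs.

Since $V$ is atoroidal, $F$ has a compressing disc $D$ with interior disjoint from $F$. Isotope $\partial D$ off $\partial_hN$, and make $D$ transverse to $\partial_vN$. Let $Q$ be the component of $D\cap N$ containing $\partial D$. It is a planar surface in the $I$-bundle of (T2), and its other boundary circles lie in $\partial_vN$.

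The $I$-bundle is trivial over each boundary circle of $Q$, hence over $Q$. So we can slide $Q$ along the fibres into $F$, keeping $\partial D$ fixed. The other boundary circles land in $\partial_hN$, and are thus null-homotopic in $F$. Hence so is $\partial D$, a contradiction.

### Step 3. A transverse annulus with only essential circles

Take a component of $\partial_vN$ given by Step 2. Push it slightly into $N$, and extend it a little along the fibres at both ends. We get an annulus $A=S^1\times J$, disjoint from $G$. It meets $\Lambda_0$ in circles $c_x$, indexed by a Cantor set $X\subset\operatorname{int}J$. Some $c_o$ bounds no disc in its leaf, and $X$ has points on both sides of $o$.

Let $O$ be the set of $x\in X$ for which $c_x$ bounds a disc $D_x$ in its leaf. We claim that **$O$ is not dense in $X$**.

Suppose it is. All discs $D_x$ leave $A$ on the same side, say the left, since two discs on opposite sides would join to form an immersed sphere transverse to the fibres.

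Choose $x<o<y$ in $O$. The union $D_x\cup D_y$ contains finitely many circles $c_z$, and each bounds a subdisc. Replace $x$ and $y$ by the nearest such indices below and above $o$. Then $D_x\cup D_y$ misses $A'=S^1\times(x,y)$.

By planarity, $c_o$ cuts its leaf into two noncompact halves. By (R), the left half meets $A'$ again. So some path $\gamma$ in the leaf leaves $c_o$ to the left and first returns to $A'$ at another circle $c_z$. We route $\gamma$ around the discs $D_x$ and $D_y$.

The path arrives at $c_z$ from the right. To see this, take a parallel copy of $\gamma$ starting on $c_{o'}$, with $o'\in O$ near $o$. The copy stays in $D_{o'}$. It ends on the boundary of a subdisc $D_{z'}$, which it reaches from outside, and therefore from the right.

Close up $\gamma$ by an arc along $A'$. After a small perturbation, this loop crosses the singular sphere $D_x\cup A'\cup D_y$ exactly once. This contradicts $\pi_2(V)=0$ and proves the claim.

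We now shorten $J$ so that no $c_x$ bounds a disc, and so that $A$ misses $\Lambda\setminus\Lambda_0$.

### Step 4. The annulus $A$ cuts the leaves into compact annuli

Balls in leaves grow polynomially. Indeed, the vertices reached from position $x$ along at most $r$ normal arcs have positions $\pm x+\sum n_e\lambda_e$, with integers $|n_e|\le2r$. Each normal disc meets boundedly many circles $c_x$. So the number of these circles in a ball also grows polynomially.

Each $c_x$ cuts its leaf into two noncompact *halves*. Suppose that some piece of a leaf cut along $A$ has at least three boundary circles. Join three of them by a tripod in the piece. Call the union of the tripod and the three circles, or any nearby parallel copy, a *fork*.

By (R), every half contains a fork within a uniformly bounded distance of its boundary. Two circles of this fork cut off disjoint halves contained in the given one. Iterating, we find $2^k$ circles in a ball of radius $O(k)$, a contradiction.

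So each piece has at most two boundary circles. By (R), it lies within a bounded distance of them, so it is compact. It is planar and is not a disc, so it is an annulus.

### Step 5. Shortening

By compactness and the absence of holonomy, these annuli form finitely many thin parallel families, lying in disjoint products $(\text{annulus})\times I$. Together with a thickening of $A$, these products form a submanifold $W$ with $W\cap\Lambda=\Lambda_0$.

The manifold $W$ is a circle bundle over a surface $S$, made of a rectangle $J\times[-1,1]$ and finitely many bands. The lamination $\Lambda_0$ is the preimage of a minimal measured lamination $\mu\subset\operatorname{int}S$. The graph $G$ meets $W$ in finitely many arcs, which project to cross-cuts of the bands.

Choose intervals $J_k\subset J$ with endpoints off $\mu$ and with $0<\mu(J_k)\to0$. By (R), $J_k$ cuts the leaves of $\mu$ into compact arcs, which form parallel bands. The number of these bands is bounded independently of $k$. Indeed, neighbouring arcs stay parallel until they are separated by an endpoint of $J_k$ or by a gap between two bands of $S$. Tracing backwards, each of these finitely many obstacles causes at most two breaks.

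So $\mu$ lies in a subsurface $S_k\subset\operatorname{int}S$ made of a thin rectangle over $J_k$ and boundedly many bands, each of width at most $\mu(J_k)$.

By the classification of surfaces, there are only finitely many such banded subsurfaces up to homeomorphisms of $S$ fixing $\partial S$. By (T3), the same holds up to isotopy and products of Dehn twists. After passing to a subsequence and renumbering, we obtain homeomorphisms $\psi_k$ of $S$, isotopic to products of Dehn twists, that take $S_1$ to $S_k$ and cross-cuts of bands to cross-cuts of bands.

The preimage of a two-sided simple closed curve in $S$ is a torus, because $W$ is orientable. So a Dehn twist lifts to a homeomorphism of $V$ supported in a thickened torus. Such a homeomorphism preserves the isotopy class of every graph, since by Lemma 6 the graph can be isotoped off its support. Isotopies of $S$ also lift.

Hence $\psi_k$ lifts to a homeomorphism $\Psi_k$ of $V$, equal to the identity outside $W$, with $\Psi_k(G)$ isotopic to $G$. Let $m$ be the number of arcs of $G$ lying over $S_1$. Then $\Psi_k(G)$ has $m$ arcs over $S_k$, each crossing one band once. Therefore
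$$\lambda(\Psi_k(G))\le\lambda(G\setminus W)+m\,\mu(J_k).$$
Since $\lambda(G\cap W)>0$, the right side is less than $\lambda(G)$ for large $k$. This proves Proposition 5 and completes the proof of the theorem. ∎
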